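\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{How much quantum discord local thermal damping creates:\\ monotonicity in temperature and the exact maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quantum discord created by local generalized amplitude damping decreases strictly with temperature, for every completely classical initial state from which any discord is created. We also find the largest discord that the channel can create from a zero-discord state, in closed form and at every temperature. The same formula holds for all phase-covariant qubit channels.
\end{abstract}

\section{Introduction}

Noise acting on one party cannot generate entanglement, but it can generate quantum discord \cite{OZ,HV}. For a qubit this is possible exactly when the channel is neither unital nor completely decohering in some basis \cite{SKB,Hu12}. It is much harder to say how much discord is generated, because discord involves an optimization over measurements that usually has no explicit solution.

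Ciccarello and Giovannetti \cite{CG} computed the discord that amplitude damping creates from
\begin{equation}\label{tau}
\rho_*=\tfrac12\big(|+\rangle\langle+|\otimes|0\rangle\langle0|+|-\rangle\langle-|\otimes|1\rangle\langle1|\big),
\qquad |\pm\rangle=\tfrac1{\sqrt2}(|0\rangle\pm|1\rangle).
\end{equation}
Xu \cite{Xu} replaced $|\pm\rangle$ by an arbitrary real basis and let the bath have a finite temperature. He reduced the discord to a minimization over one angle, and concluded from plots that heating reduces it and that $\rho_*$ is the best state of this family. Hu, Fan, Zhou and Liu \cite{Hu13} introduced the quantum-correlating power $\mathcal Q$ of a channel, which is the largest discord it creates from a zero-discord state. They gave $\mathcal Q$ for amplitude damping at zero temperature, with the optimality of $\rho_*$ checked numerically. An averaged power, based on another measure, was studied in \cite{AKM}. To our knowledge, neither the monotonicity in temperature nor the optimality of $\rho_*$ has been proved, the latter not even at zero temperature.

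We prove both, in greater generality. First, the created discord decreases strictly with temperature for all completely classical inputs that give nonzero discord, with arbitrary weights and a partner system of any finite dimension. This holds at fixed damping strength and also at fixed exposure time (Proposition 2). Second, consider any phase-covariant qubit channel, which contracts the equator of the Bloch sphere by $\sqrt\eta$ and shifts its centre by $b$. Then
\begin{equation}\label{main}
\mathcal Q=g\big(\sqrt{\eta+b^2}\big)-g(\sqrt\eta)-g(b),\qquad
g(x)=\tfrac{1+x}2\ln(1+x)+\tfrac{1-x}2\ln(1-x),
\end{equation}
and the maximum is attained at $\rho_*$ (Proposition 5). This covers thermal relaxation at any temperature together with any amount of pure dephasing. The value of the discord for the single input $\rho_*$ follows from \cite{CG,FC,Lev}. What is new in Eq.~\eqref{main} is that no other input does better. The main tool is a symmetrization inequality for the discord of two arbitrary qubit states with arbitrary weights (Proposition 3).

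Sec.~2 fixes the notation. Sec.~3 gives an integral formula for the discord and applies it to the temperature dependence. Sec.~4 proves Eq.~\eqref{main}, and Sec.~5 summarizes.

\section{Quantum discord and phase-covariant channels}

Logarithms are natural. System A is a qubit and system B has any finite dimension. We write $\varrho(r)=\frac12(I+r\cdot\sigma)$ for the qubit state with Bloch vector $r$. Its entropy is $\ln2-g(|r|)$. The discord with respect to A is \cite{OZ}
\begin{equation}
D_A(\rho)=I(A:B)-\max_{|e|=1}I(X_e:B),
\end{equation}
where $I(\cdot:\cdot)$ is the mutual information and $X_e$ is the outcome of measuring $e\cdot\sigma$ on A. The discord vanishes exactly on the states
\begin{equation}\label{cq}
\rho=q_+\,\varrho(n)\otimes\omega_++q_-\,\varrho(-n)\otimes\omega_-,\qquad |n|=1 .
\end{equation}
Such a state is completely classical if $\omega_+$ and $\omega_-$ commute. It can then be written as
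\begin{equation}\label{cc}
\rho=\sum_j\pi_j\,\varrho(u_jn)\otimes|j\rangle\langle j|,\qquad \pi_j>0,\quad u_j\in[-1,1],
\end{equation}
and it is correlated if the $u_j$ are not all equal. The states of \cite{Xu} have $u_j=\pm1$ and $\pi_j=\frac12$.

The power $\mathcal Q(\Lambda)$ of a channel $\Lambda$ on A is the supremum of $D_A((\Lambda\otimes\mathrm{id})\rho)$ over the states \eqref{cq}. Discord does not increase under channels on B. Indeed, if the measurement is dilated to an isometry $A\to XE$, then $I(A:B)-I(X:B)=I(E:B|X)$, which is monotone by strong subadditivity. Hence, as observed in \cite{Hu13}, replacing $\omega_\pm$ by orthogonal pure states cannot lower the output discord.

A phase-covariant channel is one that commutes with rotations about the $z$ axis. Up to such a rotation it acts as
\begin{equation}\label{pc}
(r_1,r_2,r_3)\longmapsto(\sqrt\eta\,r_1,\ \sqrt\eta\,r_2,\ b+\ell r_3).
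\end{equation}
This map is completely positive if and only if \cite{FGL}
\begin{equation}\label{cp}
|b|+|\ell|\le1,\qquad 4\eta+b^2\le(1+\ell)^2 .
\end{equation}
We take $b\ge0$ and $\ell\ge0$. This loses nothing: conjugation by $\sigma_x$ changes the sign of $b$, while replacing $\ell$ by $|\ell|$ preserves \eqref{cp} and at most changes the sign of $n_3$ in the input.

Generalized amplitude damping (\cite{NC}, Sec.~8.3.5) with damping strength $\gamma$ is the case
\begin{equation}\label{gad}
\eta=\ell=1-\gamma,\qquad b=\vartheta\gamma,\qquad \vartheta=2p-1=\tanh\frac{\varepsilon}{2k_BT}.
\end{equation}
Here $\varepsilon$ is the level splitting, $T$ is the temperature and $p$ is the equilibrium population of $|0\rangle$. After a time $\tau$ in a Markovian bosonic bath with spontaneous emission rate $\Gamma$, one has $\gamma=1-e^{-\Gamma\tau/\vartheta}$.

We shall often use the function
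\begin{equation}\label{K}
K(P)=\int_0^1\frac{dk}{P+k^{-2}-1}\quad(P>0),\qquad K(1-x^2)=\frac{\operatorname{artanh}x-x}{x^3}.
\end{equation}
The integral shows that $K$ is positive, decreasing and convex, that $K(1)=\frac13$, and that $K+PK'>0$. In particular $PK(P)$ is increasing.

\section{Dependence of the created discord on temperature}

A qubit channel acts on Bloch vectors as $r\mapsto t+Mr$. With $v=Mn$, it sends the state \eqref{cc} to
\begin{equation}\label{out}
\rho'=\sum_j\pi_j\,\varrho(r(u_j))\otimes|j\rangle\langle j|,\qquad r(u)=t+uv,\qquad |t\pm v|\le1 .
\end{equation}
Put
\begin{gather}
\alpha=1-|t|^2,\quad \beta=t\cdot v,\quad V=|v|^2,\quad w=|t\times v|^2,\quad N=V-w=\alpha V+\beta^2,\\
P(u)=1-|r(u)|^2=\alpha-2\beta u-Vu^2 .
\end{gather}
Let $\bar u=\sum_j\pi_ju_j$ and $G(u)=\frac12\big(\sum_j\pi_j|u_j-u|-|\bar u-u|\big)$. The function $G$ is nonnegative, and it is positive strictly between the smallest and the largest $u_j$. For a convex $\varphi$ that is continuous on $[-1,1]$ and smooth inside, Taylor's formula gives
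\begin{equation}\label{green}
\sum_j\pi_j\varphi(u_j)-\varphi(\bar u)=\int_{-1}^1G(u)\varphi''(u)\,du .
\end{equation}

The discord of $\rho'$ is the gap between a Holevo quantity and the information extracted by the best measurement \cite{Yao}. Comparing these two through their second derivatives is the method of Holevo \cite{Hol} and of Fuchs and Caves \cite{FC}. The kernel $G$ for two states also appears in \cite{Sal}, where the stationary measurements are classified. We need the following explicit form of the comparison.

\medskip\noindent\emph{Proposition 1.} If $w=0$ then $D_A(\rho')=0$. If $w>0$ then
\begin{equation}\label{int}
D_A(\rho')=\min_{|a|\le1}\int_{-1}^1G\,\big[wK(P)+L_a\big]\,du,\qquad
L_a(u)=\frac{Nw(u-a)^2}{P\,[P+w(u-a)^2]}.
\end{equation}

\noindent\emph{Proof.} If $w=0$, the states $\varrho(r(u))$ commute and the discord vanishes. Let $w>0$, so that $N>0$ and $P>0$ on $(-1,1)$. The quantities $I(A:B)$ and $I(X_e:B)$ are the left side of Eq.~\eqref{green} for $\varphi=g(|r(u)|)$ and $\varphi=g(e\cdot r(u))$, respectively. We have $g'(x)=\operatorname{artanh}x$ and $(r\cdot v)^2=V|r|^2-w$. Therefore
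\begin{equation}\label{bkm}
\frac{d^2}{du^2}g(|r|)=\frac{V|r|^2-w}{|r|^2P}+\frac{w\operatorname{artanh}|r|}{|r|^3}=\frac NP+wK(P).
\end{equation}
For the measurement, the second derivative is $(e\cdot v)^2/[1-(e\cdot r)^2]$. It does not decrease when $e$ is projected onto the plane of $t,v$ and normalized, so we take $e$ in this plane. Choose coordinates in which
\begin{equation}\label{coord}
v=(\sqrt V,0),\quad t=(t_\parallel,d),\quad r(u)=(\xi,d),\quad e=(\cos\theta,\sin\theta).
\end{equation}
Then $\xi=t_\parallel+u\sqrt V$, $w=Vd^2$, $N=V(1-d^2)$ and $P=1-d^2-\xi^2$. The choice $\cos\theta=0$ gives no information. For all other $\theta$, the identity
\[
(1-d^2)\big[1-(e\cdot r)^2\big]=P\cos^2\theta+\big[\xi d\cos\theta-(1-d^2)\sin\theta\big]^2
\]
gives
\begin{equation}\label{meas}
\frac{d^2}{du^2}g(e\cdot r)=\frac{N}{P+w(u-a)^2},\qquad a=\frac{(1-d^2)\tan\theta-t_\parallel d}{d\sqrt V}.
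\end{equation}
As $\theta$ varies, $a$ takes all real values. Moving $a$ to the nearest point of $[-1,1]$ does not decrease \eqref{meas} at any $u\in(-1,1)$, so we may assume $|a|\le1$. Subtracting \eqref{meas} from \eqref{bkm} gives Eq.~\eqref{int}. The minimum is attained because the integral is continuous in $a$, by dominated convergence with $L_a\le N/P$. \hfill$\square$

\medskip
For the channel \eqref{pc} we have $w=b^2\eta(1-n_3^2)$. Thus a correlated input \eqref{cc} acquires discord if and only if $b>0$, $\eta>0$ and $n_3^2<1$. In particular, the five sufficient conditions for zero discord listed in \cite{Xu} exhaust all cases.

We now show that the integrand of Eq.~\eqref{int} is monotone for each fixed $a$. The optimal measurement is therefore never needed.

\medskip\noindent\emph{Proposition 2.} Let the input \eqref{cc} be correlated.

(i) For any qubit channel with $w>0$, replace $t$ by $st$ in Eq.~\eqref{out}. Then $D_A(\rho')$ is strictly increasing in $s\in[0,1]$.

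(ii) For generalized amplitude damping with $n_3^2<1$ and fixed $b>0$, $D_A(\rho')$ is strictly increasing in $\eta\in(0,1-b]$.

(iii) For generalized amplitude damping with $n_3^2<1$, $D_A(\rho')$ is strictly decreasing in $T$, both at fixed $\gamma\in(0,1)$ and at fixed $\Gamma\tau>0$.

\medskip\noindent\emph{Proof.} Fix $|u|<1$ and $|a|\le1$, and write $U=w(u-a)^2$. For (i) and (ii) it suffices to show that $wK(P)$ increases strictly and that $L_a$ does not decrease. The claim then follows by inserting in Eq.~\eqref{int} the $a$ that is optimal for the larger parameter value. Since $L_a(a)=0$, we assume $u\ne a$ when treating $L_a$.

(i) The vectors $st\pm v$ lie in the Bloch ball by convexity, and the discord is zero at $s=0$. For $s>0$ let a dot denote $s\,d/ds$, and rename $st$ as $t$. Then
\[
\dot w=2w,\qquad \dot N=-2w,\qquad \dot P=-2\,t\cdot r .
\]
Use the coordinates \eqref{coord} and put $\delta=\sqrt{1-d^2}$. The conditions $|t\pm v|\le1$ say that $|t_\parallel|+\sqrt V\le\delta$. If $t_\parallel\xi<0$, then $|\xi|\le\sqrt V-|t_\parallel|\le\delta-2|t_\parallel|$, and so
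\[
|t_\parallel\xi|\le\tfrac12|\xi|(\delta-|\xi|)\le\tfrac14(\delta^2-\xi^2)=\tfrac14P .
\]
In all cases, therefore, $t\cdot r=d^2+t_\parallel\xi\ge d^2-P/4$. It follows that
\[
(wK)^{\textstyle\cdot}=2w\,(K-K'\,t\cdot r)\ge2w\,(K+\tfrac14PK')>0 .
\]
Next, $U\le4d^2$ and $w/N=d^2/(1-d^2)\le d^2/P$. Hence
\[
\frac{\dot L_a}{2L_a}=-\frac wN+\frac{t\cdot r}P+\frac{P+t\cdot r}{P+U}
\ge-\frac14+\frac{\frac34P+d^2}{P+4d^2}\ge0 .
\]

(ii) Let a dot denote $2\eta\,d/d\eta$, and put $z=u\eta n_3$. We have
\[
w=b^2\eta(1-n_3^2),\quad N=(1-b^2)\eta(1-n_3^2)+\eta^2n_3^2,\quad P=1-u^2\eta(1-n_3^2)-(b+z)^2 .
\]
Thus $\dot w=2w$, $\dot N\ge2N$ and $2P-\dot P=2(1-b^2+z^2)>0$. Consequently
\[
(wK)^{\textstyle\cdot}\ge2w\,(K+PK')>0,\qquad
\frac{\dot L_a}{L_a}=\frac{\dot N}N+2-\frac{\dot P}P-\frac{\dot P+2U}{P+U}\ge0 .
\]

(iii) Raising $T$ lowers $\vartheta$. At fixed $\gamma$ this lowers only $b$, and (i) applies. At fixed $\Gamma\tau$ it lowers both $\eta=e^{-\Gamma\tau/\vartheta}$ and $b=\int_0^{\Gamma\tau}e^{-s/\vartheta}ds$. We first lower $b$ using (i) and then lower $\eta$ using (ii). The condition $b\le1-\eta$ holds along the way. \hfill$\square$

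\medskip
For two qubits the state \eqref{out} has at most two terms, and projective measurements are then optimal among all POVMs \cite{Keil}. In that case Proposition 2 also holds for the discord defined with POVMs.

\section{The largest discord that can be created}

By Sec.~2 it is enough to consider $u_j=\pm1$ with arbitrary weights $q_\pm$. We first bound the discord of such a state by an expression that is symmetric under $u\to-u$ and does not involve the weights.

We use the Pr\'ekopa--Leindler inequality \cite{Gar} in the following form. If nonnegative measurable functions on $(0,\infty)$ satisfy
\begin{equation}\label{PL}
\sqrt{F_+(s_+)F_-(s_-)}\le F_0(\sqrt{s_+s_-})\quad\text{for all }s_\pm>0,
\end{equation}
then $\big(\int F_+\int F_-\big)^{1/2}\le\int F_0$. This is the usual inequality applied to the functions $x\mapsto e^xF(e^x)$.

Let $Z\ge Y$ be the roots of the polynomial
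\begin{equation}\label{poly}
z^2-(\alpha+V)z+N=(z-\alpha)(z-V)+\beta^2 .
\end{equation}
Its discriminant is $(\alpha-V)^2-4\beta^2=P(1)P(-1)\ge0$. So the roots are real and nonnegative, and $Z-Y=\sqrt{P(1)P(-1)}$.

\medskip\noindent\emph{Proposition 3.} Let $u_j=\pm1$ with any weights $q_\pm$, and suppose $w>0$ and $Z>Y$. Then
\begin{equation}\label{sym}
D_A(\rho')\le\int_0^1(1-u)\left[wK(Z-Yu^2)+\frac{Nwu^2}{(Z-Yu^2)(Z-Yu^2+wu^2)}\right]du .
\end{equation}

\noindent\emph{Proof.} We begin with two algebraic bounds. The numbers $\alpha-Z$ and $Z-V$ have product $\beta^2$ and sum $\frac12[P(1)+P(-1)]>0$, so both are nonnegative. Define $m(u)=\sqrt{\alpha-Z}\mp u\sqrt{Z-V}$, with the upper sign if $\beta\ge0$. Then
\[
1-r(u)\cdot r(u')=Z(1-uu')+m(u)m(u'),\qquad m(1)m(-1)=Y-Z .
\]
For $|a|<1$ put $H_\pm=1-r(a)\cdot r(\pm1)\ge0$. Since $(1+a)m(1)+(1-a)m(-1)=2m(a)$, we obtain
\begin{equation}\label{alg}
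P(a)\ge Z(1-a^2),\qquad H_+H_-=Z^2(1-a^2)+(Z+Y)m(a)^2\ge Z^2(1-a^2).
\end{equation}

Next we remove the weights. Let $f_a(u)$ be either of the functions
\begin{equation}\label{two}
\frac1{P+\nu}\quad(\nu\ge0),\qquad\qquad\frac{(u-a)^2}{P\,[P+w(u-a)^2]} .
\end{equation}
Both are continuous in $(a,u)\in[-1,1]^2$, because $P(\pm1)>0$. Define
\[
R_+(a)=\int_a^1(1-u)f_a\,du,\qquad R_-(a)=\int_{-1}^a(1+u)f_a\,du .
\]
The function $\varphi$ with $\varphi''=f_a$ and $\varphi(a)=\varphi'(a)=0$ is nonnegative, and $\varphi(\pm1)=R_\pm(a)$. By Eq.~\eqref{green}, $\int Gf_a\le q_+R_++q_-R_-$. The difference $R_+-R_-$ is positive at $a=-1$ and negative at $a=1$. We choose $a\in(-1,1)$ at which it vanishes. For this $a$,
\begin{equation}\label{geo}
\int_{-1}^1Gf_a\,du\le\sqrt{R_+R_-}.
\end{equation}

To estimate the right side, substitute $u=(a\pm s)/(1+s)$, $s>0$, in $R_\pm$. Then $(1+s)^2P(u)$ equals
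\[
Q_\pm(s)=P(a)+2H_\pm s+P(\pm1)s^2 .
\]
We get $R_\pm=\int_0^\infty F_\pm\,ds$, where for the two functions \eqref{two}, respectively,
\begin{equation}\label{Fpm}
F_\pm=\frac{(1\mp a)^2}{(1+s)\,[Q_\pm+\nu(1+s)^2]},\qquad
F_\pm=\frac{(1\mp a)^4s^2}{(1+s)\,Q_\pm\,[Q_\pm+w(1\mp a)^2s^2]} .
\end{equation}
Let $F_0$ be the same expression with $a=0$ and with $Q_\pm$ replaced by $Q_0(s)=Z+2Zs+(Z-Y)s^2$. For $s=\sqrt{s_+s_-}$, the Cauchy--Schwarz inequality and Eq.~\eqref{alg} give
\[
\sqrt{Q_+(s_+)Q_-(s_-)}\ge P(a)+2\sqrt{H_+H_-}\,s+(Z-Y)s^2\ge(1-a^2)Q_0(s),
\]
and also $\sqrt{(1+s_+)(1+s_-)}\ge1+s$. By Cauchy--Schwarz again, the geometric means of the square brackets in Eq.~\eqref{Fpm} are at least
\[
(1-a^2)[Q_0+\nu(1+s)^2]\qquad\text{and}\qquad(1-a^2)[Q_0+ws^2],
\]
respectively. The powers of $1-a^2$ cancel against those in the numerators, so Eq.~\eqref{PL} holds. Hence $\sqrt{R_+R_-}\le\int F_0$. With $u=s/(1+s)$, the two values of $\int F_0$ are
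\[
\int_0^1\frac{(1-u)\,du}{Z-Yu^2+\nu},\qquad\int_0^1\frac{(1-u)u^2\,du}{(Z-Yu^2)(Z-Yu^2+wu^2)} .
\]

The first function in \eqref{two} does not depend on $a$, so its bound holds for every $\nu$. Setting $\nu=k^{-2}-1$ and integrating over $k$ as in Eq.~\eqref{K}, we bound the term $wK(P)$ of Eq.~\eqref{int}. For the term $L_a$ we use in Eq.~\eqref{int} the $a$ chosen for the second function. The sum of the two bounds is Eq.~\eqref{sym}. \hfill$\square$

\medskip
One elementary estimate is needed before the main result.

\medskip\noindent\emph{Proposition 4.} Let $0<J\le J'\le\alpha$ and $0<y\le1$. Put
\[
p_y=\alpha(1-u^2)+yJu^2,\qquad p'_y=\alpha(1-u^2)+yJ'u^2,\qquad
\Phi(y)=\int_0^1\frac{(1-u)u^2}{p_y\,p'_y}\,du .
\]
Then $y\,\Phi(y)\le\Phi(1)\le1/(12\alpha J)$.

\medskip\noindent\emph{Proof.} Let $k_1=1-yJ/\alpha$ and $k_2=1-yJ'/\alpha$, which lie in $[0,1)$. Put $h_i=1/(1-k_iu^2)$ and $h=h_1+h_2$. Let $\langle\cdot\rangle$ be the mean for the probability density on $[0,1]$ proportional to $(1-u)u^2h_1h_2$. Differentiation under the integral gives
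\[
-y\,\frac{d\ln\Phi}{dy}=\sum_i\big\langle(1-k_i)u^2h_i\big\rangle=2-\big\langle(1-u^2)h\big\rangle .
\]
The derivative of $(1-u)^2u^3h_1h_2$ is $(1-u)u^2h_1h_2\,[2(1-u)h-1-u]$, and its integral over $[0,1]$ is zero. So $2\langle(1-u)h\rangle=\langle1+u\rangle$. Writing $1-u^2=2(1-u)-(1-u)^2$, we find
\[
1+y\,\frac{d\ln\Phi}{dy}=\big\langle u-(1-u)^2h\big\rangle\ge\big\langle4u-u^2-2\big\rangle .
\]
Here we used $(1-u)^2h\le2(1-u)/(1+u)\le(1-u)(2-u)$. Under the density $12(1-u)u^2$, the function $4u-u^2-2$ has mean $\frac{12}5-\frac25-2=0$. Both this function and $h_1h_2$ are increasing on $[0,1]$. By Chebyshev's integral inequality, $\langle4u-u^2-2\rangle\ge0$. Thus $y\Phi(y)$ is nondecreasing.

For the second bound take $y=1$ and use $p'_1\ge p_1=\alpha(1-k_1u^2)$:
\[
\Phi(1)\le\frac1{\alpha^2}\sum_{i\ge0}\frac{(i+1)\,k_1^i}{(2i+3)(2i+4)}\le\frac1{12\alpha^2(1-k_1)}=\frac1{12\alpha J}.\tag*{$\square$}
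\]

\medskip\noindent\emph{Proposition 5.} For every phase-covariant qubit channel \eqref{pc},
\[
\mathcal Q=g\big(\sqrt{\eta+b^2}\big)-g(\sqrt\eta)-g(b),
\]
and the input $\rho_*$ attains this value. Moreover, the output $\rho'$ of any input \eqref{cq} satisfies
\begin{align}
D_A(\rho')&\le\mathcal Q-\frac{3-4\ln2}{24}\,b^2\eta\,n_3^2,\label{stab1}\\
D_A(\rho')&\le\mathcal Q-\frac16\,b^2\eta\,(q_+-q_-)^2\qquad\text{if }n_3=0 .\label{stab2}
\end{align}
All of this also holds for the discord defined with POVMs.

\medskip
Since $3-4\ln2>0$, every optimal input has an equatorial axis and equal weights whenever $b\eta>0$.

\medskip\noindent\emph{Proof.} Denote the right side of Eq.~\eqref{main} by $D_*$. If $b\eta=0$, then $w=0$ for all inputs and $D_*=0$. So let $b,\eta>0$, which forces $b<1$ by Eq.~\eqref{cp}. For the upper bounds we may take $\omega_\pm$ pure and orthogonal. Allowing POVMs can only lower the discord, so it is enough to prove the upper bounds for projective measurements.

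Here $\alpha=1-b^2$. Put $J=\alpha-\eta$ and $J'=J+b^2\eta=\alpha(1-\eta)$. Eq.~\eqref{cp} gives
\begin{equation}\label{cp2}
4(J-b\ell)\ge(1-b-\ell)(3+3b+\ell)\ge0,\qquad \alpha-\ell^2-2b\ell=1-(b+\ell)^2\ge0 .
\end{equation}
The first chain also shows that $J>0$, whether or not $\ell=0$. So Proposition 4 applies to $J$ and $J'$.

\emph{Equatorial inputs.} If $n_3=0$, then $P=\alpha-\eta u^2=p_1$, $N=\alpha\eta$ and $w=b^2\eta$. The measurement along $v$ has $a=0$. By Eqs.~\eqref{bkm} and \eqref{meas}, the even function
\[
\varphi(u)=g\big(\sqrt{b^2+\eta u^2}\big)-g(\sqrt\eta\,u)
\]
has $\varphi''=wK(P)+L_0\ge b^2\eta/3$. Since $D_*=\varphi(1)-\varphi(0)=\int_0^1(1-u)\varphi''du$, we have
\begin{equation}\label{Dstar}
D_*=b^2\eta\,\big[F+\alpha\eta\,\Phi(1)\big],\qquad F=\int_0^1(1-u)K(p_1)\,du\ge\frac{K(\alpha)}2\ge\frac16 .
\end{equation}
With $\mu=q_+-q_-$, the same measurement gives $D_A(\rho')\le\varphi(1)-\varphi(\mu)\le D_*-b^2\eta\mu^2/6$. This is Eq.~\eqref{stab2} with $D_*$ in place of $\mathcal Q$.

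\emph{General inputs.} Put $x=1-n_3^2$. If $x=0$ the discord vanishes, and Eq.~\eqref{stab1} with $D_*$ follows from Eq.~\eqref{Dstar}. Let $x>0$. Then
\[
V=\eta x+\ell^2(1-x),\quad\beta^2=b^2\ell^2(1-x),\quad w=b^2\eta x,\quad N=\alpha\eta x+\ell^2(1-x).
\]
By Eq.~\eqref{cp2},
\[
\alpha-V=xJ+(1-x)(\alpha-\ell^2)\ge xJ+2b\ell(1-x)\ge b\ell(2-x).
\]
At the point $z_0=\alpha-b\ell(1-x)$, the polynomial \eqref{poly} equals $-b\ell(1-x)[\alpha-V-b\ell(2-x)]\le0$. Hence
\begin{equation}\label{ZY}
Z\ge z_0,\qquad Z-Y=2Z-\alpha-V\ge\alpha-V-2b\ell(1-x)\ge xJ>0,
\end{equation}
and Proposition 3 applies.

Let $\zeta=\alpha-b\ell$, so that $z_0=x\alpha+(1-x)\zeta$. From $\ell\le1-b$ we get $\alpha\ge\zeta\ge1-b\ge\max\{\ell,\alpha/2\}$. Define $y=x\alpha/z_0$. Then
\begin{gather}
x\le y\le1,\qquad 1-y=\frac{(1-x)\zeta}{z_0}\ge\frac{n_3^2}2,\label{y1}\\
\frac{yN}x=\alpha\Big[\eta y+(1-y)\frac{\ell^2}\zeta\Big]\le\alpha\big[\eta y+(1-y)\alpha\big]=\alpha\eta+(1-y)\alpha J .\label{y2}
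\end{gather}
Since $Z-Yu^2=Z(1-u^2)+(Z-Y)u^2$, Eq.~\eqref{ZY} implies
\[
Z-Yu^2\ge\frac xy\,p_y,\qquad Z-Yu^2+wu^2\ge\frac xy\,p'_y .
\]

By Proposition 4 and Eq.~\eqref{y2}, the second term of Eq.~\eqref{sym} is therefore at most
\begin{equation}\label{second}
b^2\eta\,\frac{yN}x\,y\Phi(y)\le b^2\eta\Big[\alpha\eta\,\Phi(1)+\frac{1-y}{12}\Big].
\end{equation}
For the first term, recall that $K$ is decreasing and $PK(P)$ is increasing. As $x\le y$, this gives $xK(Z-Yu^2)\le xK(xp_y/y)\le yK(p_y)$. Also $p_y=yp_1+(1-y)\alpha(1-u^2)$, so by convexity
\[
K(p_y)\le yK(p_1)+(1-y)K\big(\alpha(1-u^2)\big)\le yK(p_1)+(1-y)\frac{K(\alpha)}{1-u^2}.
\]
The first term of Eq.~\eqref{sym}, divided by $b^2\eta$, is thus at most
\begin{align}
y^2F+y(1-y)K(\alpha)\ln2&=F-(1-y)\big[(1+y)F-yK(\alpha)\ln2\big]\nonumber\\
&\le F-(1-y)\,\frac{1-\ln2}3 .\label{first}
\end{align}
In the last step we used $F\ge K(\alpha)/2$, $K(\alpha)\ge\frac13$ and $\frac{1+y}2-y\ln2\ge1-\ln2$. Combining Eqs.~\eqref{second}, \eqref{first} and \eqref{Dstar}, we obtain
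\[
D_A(\rho')\le D_*-b^2\eta\,(1-y)\,\frac{3-4\ln2}{12}.
\]
By Eq.~\eqref{y1}, this gives Eq.~\eqref{stab1} with $D_*$ in place of $\mathcal Q$.

\emph{Attainment.} It remains to show that $\rho_*$ gives discord at least $D_*$, even with POVMs. This is known \cite{CG,FC,Lev,Keil}, and we include a short argument. The two output Bloch vectors are $(\pm\sqrt\eta,0,b)$, so $I(A:B)=g(\sqrt{\eta+b^2})-g(b)$.

Refining a POVM does not lose information. We may therefore take elements $c_k(I+e_k\cdot\sigma)$ with $|e_k|=1$, $\sum_kc_k=1$ and $\sum_kc_ke_k=0$. Let $z_k$ be the third component of $e_k$. Outcome $k$ has probability $c_k(1+bz_k)$ and leaves B with entropy $\mathcal E(C_k)$, where $\mathcal E(C)=\ln2-g(\sqrt{1-C^2})$ and
\[
(1+bz_k)\,C_k=\sqrt{(1+bz_k)^2-\eta e_{k,1}^2}\ge\psi(z_k),\qquad\psi(z)=\sqrt{(1+bz)^2-\eta(1-z^2)} .
\]
The function $\mathcal E$ is increasing and convex on $[0,1]$ \cite{Woo}. The function $\psi$ is convex, because the quadratic under the root has discriminant $-4\eta J<0$. Two applications of Jensen's inequality give
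\[
\sum_kc_k(1+bz_k)\,\mathcal E(C_k)\ge\mathcal E\Big(\sum_kc_k\psi(z_k)\Big)\ge\mathcal E(\psi(0))=\ln2-g(\sqrt\eta).
\]
So no POVM extracts more information than $g(\sqrt\eta)$, and the discord is at least $D_*$. Hence $\mathcal Q=D_*$. \hfill$\square$

\medskip
We draw three consequences. For generalized amplitude damping, Eq.~\eqref{gad} gives
\begin{equation}\label{QT}
\mathcal Q(\gamma,T)=g\big(\sqrt{1-\gamma+\gamma^2\vartheta^2}\big)-g\big(\sqrt{1-\gamma}\big)-g(\gamma\vartheta),\qquad\vartheta=\tanh\frac{\varepsilon}{2k_BT}.
\end{equation}
At $T=0$, and after division by $\ln2$, this is the expression proposed in \cite{Hu13}.

Next, the power series of $g$ gives
\begin{equation}\label{series}
\mathcal Q=\sum_{i\ge2}\frac{(\eta+b^2)^i-\eta^i-b^{2i}}{2i(2i-1)} .
\end{equation}
After expansion, every term has a positive coefficient and contains the factor $b^2\eta$. At fixed $\gamma\in(0,1)$ it follows that $\mathcal Q(\gamma,T)\le\vartheta^2\,\mathcal Q(\gamma,0)$ for all $T$, and that as $T\to\infty$,
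\begin{equation}
\mathcal Q(\gamma,T)=\frac{\gamma^2\varepsilon^2}{8k_B^2T^2}\left(\frac{\operatorname{artanh}\sqrt{1-\gamma}}{\sqrt{1-\gamma}}-1\right)+O(T^{-4}).
\end{equation}

Finally, $\mathcal Q$ does not depend on $\ell$, and by Eq.~\eqref{series} it increases with $\eta$. Eq.~\eqref{cp} implies $\eta\le1-b$. So among all phase-covariant channels with a given shift $b$, zero-temperature amplitude damping with $\gamma=b$ creates the most discord.

\section{Summary}

Whenever generalized amplitude damping creates discord from a completely classical state, a hotter bath creates strictly less. Over all zero-discord inputs, the most that a phase-covariant qubit channel can create is given by Eq.~\eqref{main} and is reached at the state \eqref{tau}. At fixed damping strength this maximum falls off as $T^{-2}$.

Two cases are not treated here. We have not proved monotonicity in temperature for individual inputs \eqref{cq} with noncommuting $\omega_\pm$, although the maximum includes these inputs. For qubit channels that are not phase covariant, Proposition 3 gives an upper bound but does not determine the optimal input.

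\end{document}
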